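\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Hm}{\mathcal{H}^{m-1}}
\newcommand{\phin}{\phi_n^{\mathrm{in}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cv}{cv}

\title{Minimax Intensity Estimation for Covariate-Driven Poisson Processes under Small Value Bounds Using Deep Learning}
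\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation, in Hellinger loss, of a covariate-dependent Poisson intensity that is a composition of H\"older functions and may vanish. Yara and Terada derived a convergence rate for deep neural network (DNN) estimators under a small value bound with exponent $\alpha$, and proved it nearly minimax for $\alpha=0$. We treat $\alpha>0$. When the inner functions are sufficiently smooth and the outer function is the hardest to estimate, we improve their rate by a power of the sample size for every $0<\alpha<1$, under a mild condition on the dimensions. For a $\beta$-smooth outer function of $t$ arguments and input dimension $d$, the number $t$ in their rate is replaced by $t-\alpha\beta/(d-t+1)$, until the classical regression rate is reached at a critical exponent below one. Matching lower bounds show that the input dimension does enter the minimax rate. In contrast, their rate is sharp for an inner function when enough spare coordinates are available. Finally, for compositions with a nonnegative outer function, we bound the risk by the minimax risk over the class with a larger H\"older radius, up to logarithms, for every $\alpha$, every structure and every covariate distribution. One penalized maximum likelihood estimator attains all these bounds without knowing $\alpha$ or the structure.
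\end{abstract}

\section{Introduction}

A covariate-driven Poisson process describes events whose rate depends on observed conditions, such as the spikes of a neuron under varying stimuli. Under some conditions the rate is nearly zero. Where the intensity is small, the observations are less noisy, but the Hellinger loss is more sensitive to errors. The optimal rate of estimation is decided by the balance between these two effects.

For H\"older densities, this balance has been studied pointwise by \citet{PR} and \citet{RS}. Hellinger risk bounds for Poisson processes with covariates and for composite functions were obtained by \citet{Sart} and \citet{BB}, who place the smoothness assumptions on the square root of the intensity. In regression, DNNs are nearly minimax over compositions of H\"older functions \citep{SH,KLa}. Penalization makes them adaptive \citep{OK}, and they also exploit components whose inputs have low Minkowski dimension \citep{NL}. For the estimation of class probabilities, \citet{BS} introduced the small value bound (SVB), which requires the set where the target is at most $u$ to have measure $O(u^\alpha)$.

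The closest work is \citet{YT}. Their Theorem~4.2 states that, for a compositional intensity satisfying the SVB condition, a DNN-based nonparametric maximum likelihood estimator (NPMLE) has squared Hellinger risk $O(\phi_n\log^3n)$, where
\begin{equation}\label{eq:phi}
\phi_n=\max_{0\le i\le q}\phi_{n,i},\qquad
\phi_{n,i}=n^{-\frac{(1+\alpha\wedge1)\beta_i^*}{(1+\alpha\wedge1)\beta_i^*+t_i}}.
\end{equation}
Here $t_i$ is the number of arguments and $\beta_i^*$ the effective smoothness in layer $i$ of the composition. Their Theorem~4.3 gives a matching lower bound for $\alpha=0$. They leave open both optimality for $\alpha>0$ and adaptation to the unknown parameters.

This paper addresses both questions. Its contributions are the following.
\begin{itemize}
\item We replace the term $\phi_{n,q}$ of the outer function by a rate $\psi_n$ that is polynomially smaller for all $0<\alpha<1$ (Theorem~\ref{thm:upper}). The key step is an inequality of isoperimetric type for smooth maps from a cube to a space of lower dimension.
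\item We prove lower bounds that match $\psi_n$ for the outer function and $\phi_{n,i}$ for the inner functions (Theorem~\ref{thm:lower}). These determine the minimax rate for every $\alpha>0$, up to logarithms, in nonlinear multi-index models and in additive models with an unknown link (Corollary~\ref{cor}).
\item Where we have no formula for the rate, we compare the estimator directly with the minimax risk (Theorem~\ref{thm:all}). For a nonnegative outer function, this needs no condition on $\alpha$, the structure or the covariate distribution.
\item The estimator uses the fully connected networks of \citet{YT}, but selects their depth and width from the data.
\end{itemize}

Several of our tools are classical. The oracle inequality follows \citet{BC} and \citet{KN}. Adaptive dyadic partitions go back to \citet{BSo} and were used with DNNs by \citet{LCL}. The principle that a class is either sparsely approximable or contains a large hypercube appears, for unconditional bases, in \citet{Don}. The geometric argument combines the quantitative Sard theorem of \citet{Yom} with the projection technique of \citet{FF}.

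\section{Preliminaries}

\subsection{Notation}
We write $\sigma(x)=x\vee0$ for the ReLU function, $|E|$ for the Lebesgue measure of a set $E$, and $\mathcal H^j$ for $j$-dimensional Hausdorff measure. For a function $g$ on a cube and $\beta>0$, put $b=\lceil\beta\rceil-1$ and
\[
\|g\|_\beta=\sum_{|\gamma|\le b}\|\partial^\gamma g\|_\infty+\sum_{|\gamma|=b}\sup_{y\ne y'}\frac{|\partial^\gamma g(y)-\partial^\gamma g(y')|}{\|y-y'\|_\infty^{\beta-b}}.
\]
Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on the fixed parameters of the class, the design and the estimator. They never depend on $n$ or on the true intensity. Except in Theorem~\ref{thm:oracle}, $n$ is assumed to exceed such a constant.

\subsection{Setting}
Let $\nu$ be a known finite measure on a compact set $A\subset[0,1]^{d_x}$. We observe independent pairs $(Z_i,X_i)$, $i=1,\dots,n$. The covariate $Z_i$ has law $P_Z$ on $[0,1]^{d_z}$. Given $Z_i$, the point pattern $X_i$ is a Poisson process with intensity $S_0(\cdot\mid Z_i)$ with respect to $\nu$. Put $d=d_x+d_z$, $\X=A\times[0,1]^{d_z}$ and $\mu=\nu\otimes P_Z$, and regard intensities as functions of $w=(x,z)\in\X$. Define
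\[
\Ht^2(S,T)=\frac12\int(\sqrt S-\sqrt T)^2d\mu,\qquad
\KL(S,T)=\int\Big(S\log\frac ST-S+T\Big)d\mu .
\]
The minimax risk of a class $\Cc$ is $\Rn(\Cc)=\inf_{\hat S}\sup_{S_0\in\Cc}\E[\Ht^2(\hat S,S_0)]$, where the estimator may depend on $P_Z$. We call the design \emph{regular} if $\X=[0,1]^d$ and $\mu$ has a Lebesgue density bounded above and away from zero.

\subsection{Penalized Maximum Likelihood Estimation}
The normalized negative log-likelihood is
\[
\ell_n(S)=\frac1n\sum_{i=1}^n\Big\{\int_AS(x\mid Z_i)\,d\nu(x)-\sum_{x\in X_i}\log S(x\mid Z_i)\Big\}.
\]
Given finitely many models $\F_j$ and penalties $\pen(j)$, a \emph{penalized NPMLE} is a measurable pair $(\hat\jmath,\hat S_n)$, with $\hat S_n\in\F_{\hat\jmath}$, that minimizes $\ell_n(S)+\pen(j)$ over $j$ and $S\in\F_j$ up to an error $1/n$.

\section{Oracle Inequality}

We use the following form of the resolvability bound of \citet{BC}. A proof for the present model is given in Appendix~\ref{app:oracle}.

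\begin{theorem}[Oracle Inequality]\label{thm:oracle}
Suppose that $S_0$ and all members of the models take values in $[0,F]$. Let $\mathcal N_j$ be the $1/n$-covering number of $\F_j$ in the uniform norm on $\X$, and suppose that $\sum_j\mathcal N_je^{-n\pen(j)/2}\le1$. Then
\[
\E[\Ht^2(\hat S_n,S_0)]\le(1+F\nu(A))\inf_j\inf_{S\in\F_j}\Big\{\KL(S_0,S)+\pen(j)+\frac{1+4\nu(A)}n\Big\}.
\]
\end{theorem}

\section{Penalized Estimation of Intensity Functions Using Deep Learning}

\subsection{Deep Neural Networks}
Let $\F_{L,r}$ be the class of fully connected ReLU networks on $\R^d$ with $L$ hidden layers of width $r$, a ReLU output, parameters bounded by $2^L$ in absolute value, and values in $[0,F]$. This is $\F_\sigma(L,r,2^L,F)$ in the notation of \citet{YT}. From now on, $\hat S_n$ is a penalized NPMLE over these classes, with
\[
1\le L\le n,\qquad d\le r\le n,\qquad \pen(L,r)=\lambda r^2L^2(L+\log n)/n .
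\]
A network in $\F_{L,r}$ has at most $3Lr^2$ parameters. Changing each by at most $\delta$ changes the output on $[0,1]^d$ by at most $(L+1)\{2^L(r+1)\}^{L+1}\delta$. Hence the condition of Theorem~\ref{thm:oracle} holds once $\lambda$ exceeds an absolute constant. We fix such a $\lambda$, and we assume that $F\ge K$, where $K$ is the radius defined next.

\subsection{Convergence Rates for Composition Structured Functions}
Fix $q\ge0$, dimensions $d=d^{(0)},d^{(1)},\dots,d^{(q+1)}=1$, integers $1\le t_i\le d^{(i)}$ and numbers $\beta_i>0$. A \emph{composition of radius} $K\ge1$ is a function
\[
f=g_q\circ\dots\circ g_0,\qquad g_i=(g_{ij})_j:J_i^{d^{(i)}}\to J_{i+1}^{d^{(i+1)}},
\]
where the $J_i\subset[-K,K]$ are compact intervals of positive length, $J_0=[0,1]$, and each \emph{component} $g_{ij}$ is a function of $t_i$ of its arguments with $\|g_{ij}\|_{\beta_i}\le K$. Let $\G(K)$ be the set of such $f$ that are nonnegative on $\X$. For $\alpha\ge0$ and $C>0$, let $\G_\alpha(K,C)$ consist of the $S\in\G(K)$ that satisfy
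\begin{equation}\label{eq:svb}
\mu(S\le u)\le Cu^\alpha\qquad\text{for all }u>0 .
\end{equation}
This is the class studied by \citet{YT}. Put $B_i=\prod_{l>i}(\beta_l\wedge1)$ and $\beta_i^*=B_i\beta_i$. With $\phi_{n,i}$ as in \eqref{eq:phi}, let $\phin=\max_{i<q}\phi_{n,i}$, with $\phin=0$ if $q=0$.

For $t_q\le d$, the new rate is defined by
\begin{equation*}
m=d-t_q+1,\quad
\bar\alpha=\alpha\wedge\frac{mt_q}{mt_q+2\beta_q},\quad
\tau=t_q-\frac{\bar\alpha\beta_q}m,\quad
\psi_n=n^{-\frac{(1+\bar\alpha)\beta_q}{(1+\bar\alpha)\beta_q+\tau}} .
\end{equation*}
When $\alpha\ge mt_q/(mt_q+2\beta_q)$, we have $\tau/(1+\bar\alpha)=t_q/2$, so that $\psi_n$ is the regression rate $n^{-2\beta_q/(2\beta_q+t_q)}$. For every $0<\alpha<1$, the ratio $\psi_n/\phi_{n,q}$ is a negative power of $n$.

\begin{assumption}\label{asm}
The design is regular, $q\ge1$, $t_q\le d$, $\alpha>0$ and $\bar\alpha\beta_q<m$. The inner smoothness $s=\min_{i<q}\beta_i$ satisfies
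\[
s\ge1\ \text{ if }t_q=1,\qquad s\ge m^2\max\{3,(m-\bar\alpha\beta_q)^{-1}\}\ \text{ if }t_q\ge2 .
\]
\end{assumption}

The inequality $\bar\alpha\beta_q<m$ holds for all $\alpha$ if $(t_q-2)\beta_q<mt_q$, in particular if $t_q\le2$ or $\beta_q\le m$.

\begin{theorem}[Convergence Rates]\label{thm:upper}
Uniformly over $S_0\in\G_\alpha(K,C)$, the following hold.
\begin{itemize}
\item[(a)] For every design, $\E[\Ht^2(\hat S_n,S_0)]\lesssim\phi_n\log^3n$.
\item[(b)] Under Assumption~\ref{asm}, $\E[\Ht^2(\hat S_n,S_0)]\lesssim(\psi_n\vee\phin)\log^3n$.
\end{itemize}
\end{theorem}

Part (a) is an adaptive version of Theorem~4.2 of \citet{YT}. Part (b) improves that theorem by a power of $n$ whenever $0<\alpha<1$ and $\phi_{n,q}>\phin$. The gain comes from the following fact.

\begin{lemma}[Volume Inequality]\label{lem:vol}
Let $t\le d$ and $m=d-t+1$. Let $Y:[0,1]^d\to\R^t$ have coordinates with $\|Y_j\|_s\le K$, where $s=1$ if $t=1$ and $s=3m^2$ otherwise. Then every Borel set $E\subset Y([0,1]^d)$ satisfies
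\[
|E|\le c(d,K)\,|Y^{-1}(E)|^{1/m}.
\]
\end{lemma}

Let $Y$ be the vector of arguments of $g_q$. By \eqref{eq:svb} and the lemma, the part of the image of $Y$ where $g_q\le u$ has volume $O(u^{\alpha/m})$. The network needs a high resolution only there. The exponent $1/m$ cannot be improved, as is seen from slabs $E=\{y_t\le\ell\}$ and the map
\begin{equation}\label{eq:Y0}
Y^\circ(w)=\big(w_1,\dots,w_{t-1},(w_t+\dots+w_d)/m\big).
\end{equation}

\subsection{Minimax Optimality of the Rates}

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let the design be regular, let $\alpha>0$, and let $K$ and $C$ be sufficiently large. Write $\Rn=\Rn(\G_\alpha(K,C))$.
\begin{itemize}
\item[(a)] If $t_i\le d^{(l)}$ for all $l\le i$, then $\Rn\gtrsim n^{-2\beta_i^*/(2\beta_i^*+t_i)}$. This equals $\phi_{n,i}$ when $\alpha\ge1$.
\item[(b)] Let $\alpha\le1$ and $i<p\le q$. Suppose that an integer $\kappa$ satisfies
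\[
\alpha\min_{l\le p}\beta_l\le\kappa\le(t_p-1)\,t_0\cdots t_{p-1},\qquad t_i+\kappa\le\min_{l\le p}d^{(l)} .
\]
Then $\Rn\gtrsim\phi_{n,i}$.
\item[(c)] Let $q\ge1$, $t_q\le d$ and $\bar\alpha\beta_q<m\le t_0\cdots t_{q-1}$. Suppose that $d^{(l)}\ge t_q-1+m/(t_0\cdots t_{l-1})$ for $1\le l\le q$. Then $\Rn\gtrsim\psi_n$.
\end{itemize}
\end{theorem}

Part (a) is the construction of \citet{SH}, included for completeness. In part (b), $\kappa$ spare coordinates create a valley of low intensity that runs across the whole domain of an inner function. One spare coordinate suffices if $t_q\ge2$ and $\alpha\min_l\beta_l\le1$. The dimension conditions in part (c) ensure that the inner layers can compute \eqref{eq:Y0}.

\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{thm:lower}, in each of the following cases and for every $\alpha>0$,
\[
\varepsilon_n\lesssim\Rn(\G_\alpha(K,C))\le\sup_{S_0\in\G_\alpha(K,C)}\E[\Ht^2(\hat S_n,S_0)]\lesssim\varepsilon_n\log^3n .
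\]
\begin{itemize}
\item[(i)] Nonlinear multi-index models: $q=1$, $t_0=d$, $d^{(1)}=t_1\le d$, $(t_1-2)\beta_1<mt_1$, and $\beta_0$ is sufficiently large in terms of $d$ and $\beta_1$. Here $\varepsilon_n=\psi_n$.
\item[(ii)] The composition class of additive models with an unknown link: $q=2$, $(t_0,t_1,t_2)=(1,d,1)$, $d^{(1)}=d$, $d^{(2)}=1$, $1\le\beta_0\le d-1$ and $\beta_1\ge d\beta_0$. Here $\varepsilon_n=\psi_n\vee\phi_{n,0}$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorems~\ref{thm:upper}(b) and~\ref{thm:lower}(c) apply in both cases. In (i), $\phi_{n,0}\le\psi_n$ for large $\beta_0$. In (ii), $\phi_{n,1}\le\phi_{n,0}$. The lower bound $\phi_{n,0}$ follows from Theorem~\ref{thm:lower}(a) if $\alpha\ge1$, and from Theorem~\ref{thm:lower}(b) with $p=1$ and $\kappa=d-1$ otherwise.
\end{proof}

For example, take case (i) with $d=3$, $t_1=\beta_1=2$ and $\alpha=1/2$. Then $\phi_n=n^{-3/5}$, while the minimax rate is $n^{-2/3}$ up to logarithms. Below the critical exponent, $\psi_n$ depends on the input dimension $d$. No such dependence occurs for $\alpha=0$ or $\alpha\ge1$.

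\subsection{Minimax Optimality for Arbitrary Structures and Designs}
We next drop all conditions on the dimensions, the smoothness and the design. In particular, $\nu$ may be the volume measure of a manifold. Consider the classes
\[
\G^+(K)\subset\G(K)\subset\G^\vee(K).
\]
The class $\G^+(K)$ consists of the compositions of radius $K$ with $J_{q+1}\subset[0,\infty)$, so that $g_q$ is nonnegative on its whole domain. It equals $\G(K)$ if $\beta_q\le1$, because $g_q$ can then be replaced by $g_q\vee0$. The class $\G^\vee(K)$ consists of the functions $f\vee c$, where $f$ is any composition of radius $K$ and $0\le c\le K$. As before, the subscript $\alpha$ and the constant $C$ indicate condition \eqref{eq:svb}.

\begin{theorem}[Minimax Optimality]\label{thm:all}
For every structure, $\alpha\ge0$, $K$ and $C$, there is a constant $K'$ such that the following hold for every design.
\begin{itemize}
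\item[(a)] For $\Cc=\G^+$ and for $\Cc=\G^\vee$,
\[
\sup_{S_0\in\Cc_\alpha(K,C)}\E[\Ht^2(\hat S_n,S_0)]\lesssim\Rn(\Cc_\alpha(K',C))\log^3n+\frac{\log^5n}n .
\]
\item[(b)] For $\Cc=\G$, the same bound holds with the additional term $\phin\log^3n$.
\end{itemize}
The constants depend on the design only through $\nu(A)$.
\end{theorem}

Thus, if some estimator attains a rate slower than $n^{-1}\log^2n$ on the classes in part (a) for every radius, then $\hat S_n$ attains it up to $\log^3n$. The additional term in part (b) can be dropped whenever Theorem~\ref{thm:lower} gives the lower bound $\phin$.

\section{Conclusion and Discussion}

The SVB condition acts differently on different layers of a composition. For the outer function, it confines the low-intensity region to a small part of the domain, and a network gains by concentrating its parameters there. For an inner function, the low-intensity region can project onto the entire domain, and the rate of \citet{YT} is then sharp.

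Some questions remain. We have no formula for the minimax rate for all parameter values, and the smoothness threshold for $t_q\ge2$ in Assumption~\ref{asm} has not been optimized. For the class $\G$ with $\beta_q>1$, near-minimaxity remains open when $\phin$ exceeds the minimax risk. The reason is that changing an inner function may destroy the nonnegativity of the composition. We have not tried to remove the logarithmic factors, and we do not address the computation of the estimator.

\appendix

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Put $c_F=1+F\nu(A)$. Shift a $1/n$-net of $\F_j$ upward by $1/n$ and clip it to $[0,F]$. This gives a set $\mathcal U_j$ of at most $\mathcal N_j$ functions such that each $S\in\F_j$ has some $U\in\mathcal U_j$ with $S\le U\le S+2/n$. Let $\hat U$ correspond to $\hat S_n$. Then $\ell_n(\hat U)\le\ell_n(\hat S_n)+2\nu(A)/n$ and $\Ht^2(\hat U,\hat S_n)\le\nu(A)/n$.

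For fixed $U$, let $H_z^2=\frac12\int(\sqrt U-\sqrt{S_0})^2(x\mid z)\,d\nu(x)\le F\nu(A)$. The exponential formula for Poisson processes and the inequality $1-e^{-x}\ge x/(1+x)$ give
\[
\E\,e^{n\{\ell_n(S_0)-\ell_n(U)\}/2}=\big(\E_Ze^{-H_Z^2}\big)^n\le e^{-n\Ht^2(U,S_0)/c_F}.
\]
Summing over $j$ and $U\in\mathcal U_j$, we obtain
\[
\E\exp\Big[\frac n2\{\ell_n(S_0)-\ell_n(\hat U)-\pen(\hat\jmath)\}+\frac n{c_F}\Ht^2(\hat U,S_0)\Big]\le1 .
\]
For $S\in\F_j$, we have $\ell_n(\hat U)+\pen(\hat\jmath)\le\ell_n(S)+\pen(j)+(1+2\nu(A))/n$ and $\E[\ell_n(S)-\ell_n(S_0)]=\KL(S_0,S)$. By Jensen's inequality,
\[
2\,\E[\Ht^2(\hat U,S_0)]\le c_F\{\KL(S_0,S)+\pen(j)+(1+2\nu(A))/n\}.
\]
The theorem follows from $\Ht^2(\hat S_n,S_0)\le2\Ht^2(\hat U,S_0)+2\nu(A)/n$. \qed

\section{Proof of Lemma~\ref{lem:vol}}

If $m=1$, the claim holds because $Y$ is Lipschitz. Let $m\ge2$ and $\Omega=Y([0,1]^d)$. For every small $\rho>0$, we construct a set $\mathcal E$ such that
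\begin{equation}\label{eq:exc}
|\mathcal E|\lesssim\rho,\qquad |Y^{-1}(E)|\gtrsim\rho^{m-1}|E\setminus\mathcal E|\quad\text{for all Borel }E\subset\Omega .
\end{equation}
Taking $\rho$ to be a small multiple of $|E|$ then proves the lemma.

\subsection{The case $t=1$}
Let $\mathcal E$ be the $\rho$-neighborhood of the endpoints of the interval $\Omega$. Choose two subcubes of $[0,1]^d$ of side $c\rho$, containing a minimizer and a maximizer of $Y$. They differ by a translation $\xi$. For small $c$ and any $w$ in the first cube, $Y$ takes every value of $\Omega\setminus\mathcal E$ on the segment $[w,w+\xi]$. Since $Y$ is Lipschitz, this segment meets $Y^{-1}(E)$ in length $\gtrsim|E\setminus\mathcal E|$. The projection of the first cube onto $\xi^\perp$ has volume $\gtrsim\rho^{d-1}$. Fubini's theorem gives \eqref{eq:exc}.

\subsection{Fibers away from critical values}
Now let $t\ge2$ and $s=3m^2$. For a closed subcube $P\subset[0,1]^d$, let $\cv(P)$ be the union, over the closed faces of $P$ of all dimensions $0,\dots,d$, of the images of the points where the restriction of $Y$ to the face has rank less than $t$. This set is compact.

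We use the quantitative Sard theorem (\citealp{Yom}; \citealp[Chapter~9]{YC}), applied to each face, in the following form. If the coordinates of $Y$ have bounded $\|\cdot\|_s$ norm for some $s>1$, the cube $P$ has side $\ell$, and $0<\varepsilon\le\ell^s$, then
\begin{equation}\label{eq:sard}
\cv(P)\text{ is covered by }O\big((\ell/\varepsilon)^{t-1}(\ell^s/\varepsilon)^{m/s}\big)\text{ balls of radius }\varepsilon .
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $P$ have side at least $v$, let $y\in Y(P)$, and suppose that the closed ball $B=B(y,v)$ is disjoint from $\cv(P)$. Then $B\subset Y(P)$. Moreover, for a small constant $c_1>0$, the set
\[
\Sigma=\{w\in P:Y(w)=y,\ \dist(w,\partial P)\ge c_1v\}
\]
satisfies $\Hm(\Sigma)\gtrsim v^{m-1}$.
\end{lemma}

\begin{proof}
At each point of $P\cap Y^{-1}(B)$, some $t$ coordinate directions of the smallest face containing it give an invertible minor of $DY$. Near that point, $DY$ therefore has a Lipschitz right inverse that is tangent to all faces of $P$. A partition of unity yields such a right inverse $R$ on a neighborhood of $P\cap Y^{-1}(B)$ in $P$. Fix $w_0\in P$ with $Y(w_0)=y$. For $y'\in B$, solve $\dot w=R(w)(y'-y)$ starting from $w_0$. The solution stays in $P$, and its image moves along the segment from $y$ to $y'$. By compactness it exists up to time one. Its endpoint defines a continuous map $\zeta:B\to P$ with $Y(\zeta(y'))=y'$. In particular, $B\subset Y(P)$.

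Put $a=c_1v$. Replace $\zeta$ by a Lipschitz map within distance $O(a)$ whose image stays $3a$ away from $\partial P$. Consider any translate of the cubical grid of mesh $a$. In each grid face of dimension greater than $t$, the Lipschitz image of $B$ misses an interior point. Project radially from such points onto the boundaries of the faces, successively in dimensions $d,\dots,t+1$. We obtain a continuous map $\zeta'$ into the $t$-skeleton of the grid, with $|\zeta'-\zeta|=O(a)$, whose image stays $a$ away from $\partial P$.

For small $c_1$, the map $y'\mapsto y+y'-Y(\zeta'(y'))$ sends $B$ into itself. By Brouwer's theorem, $Y(\zeta'(y'))=y$ for some $y'$. Hence $\Sigma$ meets the $t$-skeleton of every translate of the grid. In other words, for each $\xi\in[0,a)^d$ there is a set $I$ of $d-t=m-1$ coordinates with $\pi_I\xi\in\pi_I\Sigma+a\Z^{m-1}$, where $\pi_I$ is the coordinate projection. Averaging over $\xi$ gives $\sum_I|\pi_I\Sigma|\ge a^{m-1}$.
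\end{proof}

\subsection{Main proof}
Put
\[
\ell=\rho^{1/s},\qquad v=\rho^{s/(s-m)},\qquad\Gamma=(\rho/v)^{m-1}=\rho^{-\frac{m-1}{3m-1}} .
\]
As $\rho\to0$, we have $\Gamma\rho=o(\ell)$ and $\Gamma^3\rho^2/v=\rho^{1/(3m-1)}\to0$. Cover the points that have at least $m$ coordinates within $\ell$ of $\{0,1\}$ by $O(\ell^{1-t})$ subcubes $P$ of side $\ell$. Let $\mathcal E$ be the union of the closed $\rho$-neighborhoods of their sets $\cv(P)$ and the closed $v$-neighborhood of $\cv([0,1]^d)$. By \eqref{eq:sard}, $|\mathcal E|\lesssim\rho+v^{1-m/s}=2\rho$.

Let $JY=\det(DY\,DY^\top)^{1/2}\lesssim1$. By the coarea formula, \eqref{eq:exc} follows from
\begin{equation}\label{eq:dens}
\int_{Y^{-1}(y)}\frac{d\Hm}{JY}\gtrsim\rho^{m-1}\qquad\text{for }y\in\Omega\setminus\mathcal E .
\end{equation}
If $y\in Y(P)$ for one of the subcubes $P$, this follows from Lemma~\ref{lem:fiber} with radius $\rho$. Otherwise, every point of $Y^{-1}(y)$ has at least $t$ coordinates in $[\ell,1-\ell]$. Let $\Sigma$ be the set in Lemma~\ref{lem:fiber} for the unit cube and radius $v$. If $JY\le1/\Gamma$ on $\Sigma$, then \eqref{eq:dens} holds because $\Gamma v^{m-1}=\rho^{m-1}$.

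It remains to treat the case where $JY(w)>1/\Gamma$ for some $w\in\Sigma$. Then $V=\ker DY(w)$ has dimension $m-1$, and the inverse $R$ of $DY(w)|_{V^\perp}$ has norm $O(\Gamma)$. Choose $t$ coordinates of $w$ that lie in $[\ell,1-\ell]$, and let $\pi$ be the projection onto the other $m-1$ coordinates. Define
\[
U=\{\xi\in V:|\xi|\le\Gamma\rho,\ w+\xi\in[c_1v/2,1-c_1v/2]^d\}.
\]
Since $\Gamma\rho=o(\ell)$, the last condition restricts only $\pi\xi$. There are two cases.
\begin{itemize}
\item If $|\pi\xi|\ge|\xi|/\Gamma$ for all $\xi\in V$, then $\pi U$ contains the orthant of the ball of radius $\rho$ in $\R^{m-1}$ that points toward the center of the cube.
\item If $|\pi\xi_0|<1/\Gamma$ for a unit vector $\xi_0\in V$, then $U$ contains a box with one side $\asymp\Gamma v$ along $\xi_0$ and $m-2$ sides $\asymp v$.
\end{itemize}
In both cases, $\Hm(U)\gtrsim\rho^{m-1}$.

For $\xi\in U$, consider the map $\eta\mapsto\eta-R\{Y(w+\xi+\eta)-y\}$ on the ball of radius $c_1v/2$ in $V^\perp$. By Taylor's theorem, its values have norm $O(\Gamma^3\rho^2)=o(v)$. So it has a fixed point, at which $Y(w+\xi+\eta)=y$. Thus the orthogonal projection of $Y^{-1}(y)-w$ onto $V$ contains $U$. This gives $\Hm(Y^{-1}(y))\gtrsim\rho^{m-1}$ and proves \eqref{eq:dens}. \qed

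\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Adaptive approximation of one component}\label{app:adapt}
Let $D=y_0+[0,h_0]^t\subset[-K,K]^t$ and $\beta>0$. The \emph{cells} of level $k\ge0$ are the dyadic subcubes of side $h_k=2^{-k}h_0$. Their boundaries are assigned so that the levels form nested partitions of $D$. In this subsection, distances are in the maximum norm. For a cell $Q$ of side $h_Q$, put $Q^*=\{y\in D:\dist(y,Q)<h_Q\}$. Sorting indices modulo $3$ shows that among any $3^tN$ cells of one level, there are $N$ whose sets $Q^*$ are disjoint.

Let $\Theta(x)$ be the multiple of $\int_0^x\{u(1-u)\}^{\lceil\beta\rceil}du$ with $\Theta(1)=1$. For $v\in\{0,\dots,2^k\}^t$, define
\[
\varphi_{k,v}(y)=\prod_{l=1}^t\Theta\big(\sigma(1-|u_l-v_l|)\big),\qquad u=(y-y_0)/h_k .
\]
For each $k$, these functions form a $C^{\lceil\beta\rceil}$ partition of unity on $D$. Let $\chi_Q$ be the sum of the $\varphi_{k,v}$ over the vertices of a level-$k$ cell $Q$. Then $0\le\chi_Q\le1$, $\chi_Q=1$ on $Q$, and $\chi_Q=0$ outside $Q^*$.

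We use the following standard \emph{cutoff estimate}. Suppose that $\|f\|_\beta\lesssim1$ and that $|f|\lesssim h_k^\beta$ on the support of $\chi$, where $\chi=\varphi_{k,v}$ or $\chi=\chi_Q$. This support is a box with sides $\asymp h_k$. Taylor's theorem and the equivalence of norms on polynomials give $|\partial^\gamma f|\lesssim h_k^{\beta-|\gamma|}$ there for $|\gamma|<\beta$. Leibniz's rule then gives $\|\chi f\|_\beta\lesssim1$. The same bound holds for sums of such products whose supports have bounded overlap.

An \emph{$N$-tree}, for $N\ge1$, is a set of cells that is closed under taking parents, has at most $N$ cells on each level, and has none beyond level $c_*\log n$. Here $c_*$ is a large constant. Its \emph{leaves} are the maximal cells that do not belong to it. They partition $D$, and there are $O(N\log n)$ of them.

\begin{lemma}\label{lem:comp}
Let $J$ be a compact interval, let $g:D\to J$ satisfy $\|g\|_\beta\le K$, and fix an $N$-tree. There is a function $\tilde g:D\to J$ with the following properties, where $K_1\ge K$ depends only on $K,t,\beta$.
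\begin{itemize}
\item[(i)] $\|\tilde g\|_\beta\le K_1$, and $|\tilde g-g|\le K_1h_Q^\beta$ on $Q^*$ for every leaf $Q$.
\item[(ii)] For each fixed $a>0$, $\tilde g$ is within $n^{-a}$ on $D$ of a $J$-valued ReLU network with depth $O(\log n)$, width $O(\sqrt N+\log n)$ and parameters bounded by $n^{O(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $J=[c-\ell,c+\ell]\subset[-K,K]$. The Taylor polynomial $P$ of $g$ at $y_0+h_kv$, of degree less than $\beta$, satisfies $|P-g|\le e$ on the support of $\varphi_{k,v}$, with $e\asymp h_k^\beta$. Put $P_{k,v}=c+\ell(P-c)/(\ell+e)$. This polynomial has bounded coefficients. On the support of $\varphi_{k,v}$, it takes values in $J$ and is within $2e$ of $g$. Hence $G_k=\sum_v\varphi_{k,v}P_{k,v}$ maps $D$ into $J$ and satisfies $|G_k-g|\lesssim h_k^\beta$. The cutoff estimate gives $\|G_k\|_\beta\lesssim1$.

Let $U_k$ be the union of the level-$k$ cells of the tree, so that $U_{k+1}\subset U_k$. Let $\eta_k$ be the sum of the $\varphi_{k,v}$ over the grid points within $4h_k$ of $U_k$. Then $\eta_k=1$ within $3h_k$ of $U_k$, and $\eta_k=0$ beyond $5h_k$. Define
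\[
\tilde g=G_0+\sum_{k\ge0}f_k,\qquad f_k=\eta_k(G_{k+1}-G_k).
\]
Given $y$, let $k$ be the first level with $\dist(y,U_k)\ge3h_k$. Near $y$, we have $\eta_l=1$ for $l<k$ and $\eta_l=0$ for $l>k$. Therefore
\begin{equation}\label{eq:local}
\tilde g=G_k+f_k=(1-\eta_k)G_k+\eta_kG_{k+1}\quad\text{near }y .
\end{equation}
Thus $\tilde g(y)\in J$. If $y\in Q^*$ for a leaf $Q$, then $k$ is at least the level of $Q$, because all ancestors of $Q$ belong to the tree. This gives the error bound.

To bound the norm, write $G_{k+1}-G_k=\sum_{v,v'}\varphi_{k,v}\varphi_{k+1,v'}(P_{k+1,v'}-P_{k,v})$. Each nonzero term is supported on a box with sides $\asymp h_k$, on which the polynomial is $O(h_k^\beta)$. Hence $|\partial^\gamma f_k|\lesssim h_k^{\beta-|\gamma|}$ for $|\gamma|\le\lceil\beta\rceil$. In particular, the derivatives of $\tilde g$ of order less than $\beta$ are bounded. If $\beta$ is not an integer and $\theta=\beta-\lfloor\beta\rfloor$, the H\"older bound follows from $\sum_k\min(h_k^\theta,\delta h_k^{\theta-1})\lesssim\delta^\theta$. If $\beta$ is an integer, \eqref{eq:local} shows that the derivatives of order $\beta-1$ are locally Lipschitz with a uniform constant. This suffices because $D$ is convex.

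(ii) If $h_0$ is below a sufficiently large negative power of $n$, a constant approximates $\tilde g$. So assume that $1/h_k\le n^{O(1)}$ on all levels used. Only $O(N)$ grid points contribute to each $f_k$. Thus $\tilde g$ is a signed sum of $O(\log n)$ products of at most two \emph{blocks} $\sum_{v\in\mathcal V}\varphi_{k,v}P_v$. In each block, $\mathcal V$ has $O(N)$ elements and the $P_v$ have bounded degree and coefficients.

The function $\Delta(x)=\dist(x,4\Z)$ is computed exactly on $[-4,2^k+4]$ by an iterated tent map, with constant width and depth $O(k+1)$ \citep{Tel}. For $e\in\{0,1,2,3\}^t$,
\[
\sum_{v\equiv e\ (\mathrm{mod}\ 4)}\varphi_{k,v}(y)=\prod_l\Theta\big(\sigma(1-\Delta(u_l-e_l))\big).
\]
Where this is nonzero, only one $v$ contributes, namely $v_l=u_l+1-\Delta(u_l-e_l+1)$. We encode it by the integer key $x=\sum_lv_l(2^k+1)^{l-1}$.

Each coefficient of $P_v$ is read from a table, by a square-root arrangement of the kind used by \citet{SYZ} and \citet{NL}. Treating positive and negative parts separately, suppose that the values lie in $[0,b]$. Sort the keys of $\mathcal V$ into $O(\sqrt N)$ consecutive rows of length $O(\sqrt N)$, with keys $x_{ij}$ and values $c_{ij}$. Empty places receive key and value zero. Let $I_i$ be a trapezoid which, on the integers, is the indicator of the interval spanned by the keys of $\mathcal V$ in row $i$. At an integer $x$, the expression
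\[
\sum_j\sigma\Big(\sum_ic_{ij}I_i(x)-b\,\Big|x-\sum_ix_{ij}I_i(x)\Big|\Big)
\]
equals the stored value if $x$ is a key of $\mathcal V$, and zero otherwise. It has constant depth and width $O(\sqrt N)$. We clip it to $[0,b]$, so that it is bounded for all $x$.

Compute all tent maps in parallel. Then perform the $O(\log n)$ table lookups one after another, carrying $O(\log n)$ numbers along. Now $\tilde g$ is a sum of $O(\log n)$ products, each of boundedly many bounded factors that have been computed exactly. By \citet[Proposition~3 and its proof]{Yar}, a product of bounded numbers is computed within $\varepsilon$ with constant width, bounded parameters and depth $O(\log(1/\varepsilon))$. Compute the products in parallel within $n^{-a-1}$, add them, and clip to $J$.
\end{proof}

\subsection{A risk bound in terms of active cells}
For a composition $f$, let $Y_{ij}(w)\in J_i^{t_i}$ be the argument received by $g_{ij}$ at input $w$. Let $f'$ have the same intervals and the same choice of arguments, with components $g'_{ij}$ of bounded H\"older norm. Telescoping over the functions $g'_q\circ\dots\circ g'_i\circ g_{i-1}\circ\dots\circ g_0$ gives
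\begin{equation}\label{eq:prop}
|f'(w)-f(w)|\lesssim\sum_{i,j}|(g'_{ij}-g_{ij})(Y_{ij}(w))|^{B_i}.
\end{equation}
This uses no regularity of the $g_{ij}$.

Let $S_0=f\vee c\in\G^\vee(K)$, taking $c=0$ for members of $\G(K)$. An \emph{$N$-approximant} of $S_0$ is a function $T=\tilde f\vee c$, where $\tilde f$ is obtained by applying Lemma~\ref{lem:comp} to every component of $f$, each with its own $N$-tree.

\begin{lemma}\label{lem:risk}
If $T$ is an $N$-approximant of $S_0$, then
\[
\E[\Ht^2(\hat S_n,S_0)]\lesssim\Ht^2(T,S_0)\log n+(N+\log^2n)\frac{\log^3n}n .
\]
\end{lemma}

\begin{proof}
The loss is bounded, so assume that $N\le n$. Compose the networks of Lemma~\ref{lem:comp}(ii) and clip the output to $[c\vee n^{-1},F]$. For large $a$, \eqref{eq:prop} with $f'=\tilde f$ shows that the result $S^*$ is within $2/n$ of $T$ on $\X$. After padding, $S^*\in\F_{L,r}$ with $L\asymp\log n$ and $r\asymp\sqrt N+\log n$.

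For $x\ge0$ and $y>0$, we have $x\log(x/y)-x+y\le\{2+\log(1\vee x/y)\}(\sqrt x-\sqrt y)^2$, as one checks by differentiating twice in $\sqrt{x/y}$. Since $S_0/S^*\le nF$, it follows that $\KL(S_0,S^*)\lesssim\{\Ht^2(T,S_0)+1/n\}\log n$. Apply Theorem~\ref{thm:oracle}.
\end{proof}

Fix a representation of $S_0\in\G(K)$. Call a cell $Q$ in the domain of $g_{ij}$ \emph{active} if
\begin{equation}\label{eq:active}
\int_{Y_{ij}^{-1}(Q)}\frac{e^2}{S_0+e}\,d\mu>\frac{\log n}n,\qquad e=h_Q^{\beta_i^*}.
\end{equation}
Let $N_i$ be the largest number of active cells on one level for one component of layer $i$.

\begin{lemma}\label{lem:active}
We have $\E[\Ht^2(\hat S_n,S_0)]\lesssim(\max_iN_i+\log^2n)\log^3n/n$.
\end{lemma}

\begin{proof}
An active cell has $e\gtrsim1/n$, so its level is $O(\log n)$. For each component, the active cells whose ancestors are all active form an $N$-tree with $N=1+\max_iN_i$. Its leaves are inactive. Let $T$ be the resulting approximant.

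Put $e_{ij}(w)=h_Q^{\beta_i^*}$, where $Q$ is the leaf containing $Y_{ij}(w)$. By \eqref{eq:prop}, $|T-S_0|\lesssim\max_{i,j}e_{ij}$. Hence
\[
(\sqrt T-\sqrt{S_0})^2\le\frac{2|T-S_0|^2}{S_0+|T-S_0|}\lesssim\sum_{i,j}\frac{e_{ij}^2}{S_0+e_{ij}}.
\]
Integrating leaf by leaf gives $\Ht^2(T,S_0)\lesssim N\log^2n/n$. Apply Lemma~\ref{lem:risk}.
\end{proof}

\subsection{Main proof}
\emph{Part (a).} By \eqref{eq:svb}, for $e>0$,
\begin{equation}\label{eq:int}
\int\frac{d\mu}{S_0+e}=\int_0^\infty\frac{\mu(S_0\le u)}{(u+e)^2}\,du\lesssim
\begin{cases}e^{\alpha-1},&\alpha<1,\\ \log(2+1/e),&\alpha\ge1.\end{cases}
\end{equation}
Active cells have $e\gtrsim1/n$. Summing \eqref{eq:active} therefore shows that the number of active cells of side $h$ for a component of layer $i$ is
\[
\lesssim\min\{h^{-t_i},\,nh^{(1+\alpha\wedge1)\beta_i^*}\}\le n\phi_{n,i}.
\]
So $N_i\lesssim n\phi_{n,i}$, and Lemma~\ref{lem:active} gives part (a).

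\medskip
\emph{Part (b).} It suffices to prove that $N_q\lesssim n\psi_n$. Condition \eqref{eq:svb} also holds with exponent $\bar\alpha\in(0,1)$ and constant $C\vee\nu(A)$. Write $g,t,\beta$ for $g_q,t_q,\beta_q$. Let $Y=Y_{q1}$ and $\Omega=Y([0,1]^d)$. By the chain rule, the coordinates of $Y$ have bounded $\|\cdot\|_s$ norm.

Fix $u>0$, and let $n_k$ be the number of level-$k$ cells that meet $Y(\{S_0\le u\})$. We claim that, uniformly in $u$ and $k$,
\begin{equation}\label{eq:count}
n_k\lesssim b_k:=h_k^{-t}u_k^{\bar\alpha/m},\qquad u_k=u\vee h_k^\beta .
\end{equation}
Note that $b_k\ge h_k^{-\tau}\gtrsim1$, that $b_{k+p}\ge2^{p\tau}b_k$, and that $\tau>t-1$.

Divide a cube into $M^t$ equal closed subcubes. The zero set of a nonzero polynomial of degree less than $\beta$ meets at most $c_0M^{t-1}$ of them, where $c_0=c_0(t,\beta)$ \citep{Won}. Fix $M=2^p$ with $c_0M^{t-1-\tau}\le1/2$. By compactness of the unit sphere of polynomials, there is $\delta>0$ such that the same count holds for $\{|P|\le\delta\sup|P|\}$ for every such polynomial $P$, the supremum being over the cube. Let $\Lambda$ be a constant that is large in terms of $\delta$ and $K$. Each cell counted by $n_k$ is of one of three types.
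\begin{itemize}
\item The cell meets $\partial\Omega$. For $t=1$ there are at most two such cells. For $t\ge2$, Lemma~\ref{lem:fiber} gives $\partial\Omega\subset\cv([0,1]^d)$. By \eqref{eq:sard} and Assumption~\ref{asm}, their number is $\lesssim h_k^{1-t-m/s}\lesssim h_k^{-\tau}\le b_k$.
\item The cell lies in $\Omega$, and $g\le\Lambda u_k$ on it. The union $E$ of these cells satisfies $|Y^{-1}(E)|\lesssim u_k^{\bar\alpha}$. By Lemma~\ref{lem:vol}, their number is $O(b_k)$.
\item The supremum of $g$ on the cell exceeds $\Lambda u_k$. A Taylor polynomial $P$ is within $O(u_k)$ of $g$ on the cell. So the set $\{0\le g\le u\}$ in the cell is contained in $\{|P|\le\delta\sup|P|\}$. At most $c_0M^{t-1}$ descendants of this cell are counted by $n_{k+p}$.
\end{itemize}
Consequently $n_{k+p}\le c_0M^{t-1}n_k+O(b_k)$, and so $n_{k+p}/b_{k+p}\le\frac12n_k/b_k+O(1)$. Since $n_k\le M^t$ for $k<p$, claim \eqref{eq:count} follows.

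Let $h_*=n^{-1/\{(1+\bar\alpha)\beta+\tau\}}$, so that $n\psi_n=nh_*^{(1+\bar\alpha)\beta}=h_*^{-\tau}$. Consider the active cells of side $h$. If $h\le h_*$, then by \eqref{eq:int} their number is $\lesssim nh^{(1+\bar\alpha)\beta}\le n\psi_n$.

If $h>h_*$, take $u=h_*^\beta(h/h_*)^{mt/\bar\alpha}\ge h^\beta$. By \eqref{eq:count}, the number of cells that meet $Y(\{S_0\le u\})$ is $\lesssim h^{-t}u^{\bar\alpha/m}=n\psi_n$. On the preimages of the other cells we have $S_0>u$. By \eqref{eq:int}, the number of active cells among them is at most
\[
nh^{2\beta}\int\frac{2\,d\mu}{S_0+u}\lesssim nh^{2\beta}u^{\bar\alpha-1}=n\psi_n\,(h/h_*)^{2\beta-(1-\bar\alpha)mt/\bar\alpha}\le n\psi_n ,
\]
because $\bar\alpha\le mt/(mt+2\beta)$. Thus $N_q\lesssim n\psi_n$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{A hypercube lemma}
An \emph{$N$-cube} is a family $(T_\omega)_{\omega\in[0,1]^N}$ of uniformly bounded intensities with the following properties.
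\begin{itemize}
\item For each $w$, the value $T_\omega(w)$ is continuous in $\omega$.
\item There are disjoint measurable sets $E_1,\dots,E_N$ such that $T_\omega$ depends only on $\omega_j$ on $E_j$, and does not depend on $\omega$ outside their union.
\item $\Ht^2(T_0,T_{\mathbf e_j})\ge1/n$ for each unit vector $\mathbf e_j$.
\end{itemize}
By the intermediate value theorem, we can shrink the range of each $\omega_j$ until these distances equal $1/n$. The resulting \emph{reduced} cube satisfies $\Ht^2(T_0,T_\omega)\le N/n$ for all $\omega$. The next lemma is Assouad's argument \citep[see][Section~2.7.2]{Tsy}.

\begin{lemma}\label{lem:cube}
If $\Cc$ contains an $N$-cube, then $\Rn(\Cc)\ge N/(60n)$.
\end{lemma}

\begin{proof}
Take the cube to be reduced, and consider two vertices that differ only in coordinate $j$. Let $H_z^2$ be their squared Hellinger distance given $Z=z$. The laws of the data have Hellinger affinity $(\E_Ze^{-H_Z^2})^n\ge e^{-1}$ by Jensen's inequality. Their minimum therefore has mass at least $e^{-2}/2$. For any estimate, the two losses restricted to $E_j$ sum to at least $1/(2n)$. Averaging over the vertices and summing over $j$ gives $\Rn(\Cc)\ge N/(8e^2n)$.
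\end{proof}

\subsection{Main proof}
We take $J_0=\dots=J_q=[0,1]$, and we set unused components to zero. For a dyadic $h$ and a family of cells of side $h$ in $[0,1]^{t_i}$ with disjoint sets $Q^*$, put
\[
b_\omega=h^{\beta_i}\sum_Q\omega_Q\chi_Q,\qquad e=h^{\beta_i^*}.
\]
Then $0\le b_\omega\le1$ and $\|b_\omega\|_{\beta_i}\lesssim1$. In parts (a) and (b), we use $\asymp h^{-t_i}$ cells. The layers before $i$ copy $w_1,\dots,w_{t_i}$, layer $i$ applies $b_\omega$, and each later layer $l$ applies $y\mapsto y^{\beta_l\wedge1}$ to this channel.

\medskip
\emph{Part (a).} The functions $T_\omega=1+b_\omega^{B_i}$ belong to $\G_\alpha(K,C)$ and satisfy $\Ht^2(T_0,T_{\mathbf e_Q})\gtrsim e^2h^{t_i}$. They form a cube if $h$ is a sufficiently large multiple of $n^{-1/(2\beta_i^*+t_i)}$. Lemma~\ref{lem:cube} gives the claim.

\medskip
\emph{Part (b).} Let $w'$ consist of $\kappa$ further input coordinates. In each layer $l<p$, average the channels coming from $w'$ in groups of at most $t_l$. At most $t_p-1$ such channels reach layer $p$, which averages them too. Let $\theta=\kappa/(\alpha B_p)$, and choose $l_0\le p$ with $\beta_{l_0}\le\theta$. In layer $l_0$, raise these channels to the power $\theta$ before averaging. This keeps the H\"older norms bounded, and the final average satisfies $W(w')\asymp\|w'\|_\infty^\theta$.

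Layer $p$ outputs the mean of $W$ and the channel carrying $b_\omega$. The later layers apply their powers to this output. We obtain
\[
T_\omega=\Big\{\frac{b_\omega^{B_i/B_p}+W(w')}2\Big\}^{B_p}\in\G(K).
\]
Since $T_\omega\ge T_0\asymp\|w'\|_\infty^{\kappa/\alpha}$, condition \eqref{eq:svb} holds for large $C$. Suppose that $(w_1,\dots,w_{t_i})\in Q$ and $\|w'\|_\infty\le ce^{\alpha/\kappa}$ with $c$ small. Then $T_{\mathbf e_Q}\ge e/2$ and $T_0\le e/8$. Hence $\Ht^2(T_0,T_{\mathbf e_Q})\gtrsim e^{1+\alpha}h^{t_i}$. We get a cube if $h$ is a sufficiently large multiple of $n^{-1/\{(1+\alpha)\beta_i^*+t_i\}}$. Lemma~\ref{lem:cube} gives $\Rn\gtrsim h^{-t_i}/n\asymp\phi_{n,i}$.

\medskip
\emph{Part (c).} If $\alpha>\bar\alpha$, the claim is part (a) with $i=q$. So let $\alpha=\bar\alpha$, and write $t,\beta$ for $t_q,\beta_q$. By weighted averaging in groups, the inner layers compute the map $Y^\circ$ in \eqref{eq:Y0}. Put $e=h^\beta$ and $\ell=e^{\alpha/m}$. Since $\alpha\beta<m$, we have $h=o(\ell)$ as $h\to0$. Define $b_\omega$ with $i=q$, using $\asymp\ell h^{-t}=h^{-\tau}$ cells inside $[0,1]^{t-1}\times[\ell/2,\ell]$. Let
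\[
T_\omega=g_\omega\circ Y^\circ,\qquad g_\omega(y)=e+\sigma(y_t-\ell)^{m/\alpha}+b_\omega(y).
\]
Then $\|g_\omega\|_\beta\lesssim1$, because $m/\alpha>\beta$.

The set $\{T_\omega\le u\}$ is empty for $u<e$. For $u\ge e$, it lies in $\{Y^\circ_t\le2u^{\alpha/m}\}$, which has measure $O(u^\alpha)$. So \eqref{eq:svb} holds. Near zero, the mean of $m$ uniform variables has density proportional to $y^{m-1}$. The preimage of each chosen cell $Q$ thus has measure $\gtrsim h^t\ell^{m-1}$. On it, $T_0=e$ and $T_{\mathbf e_Q}=2e$. Hence
\[
\Ht^2(T_0,T_{\mathbf e_Q})\gtrsim eh^t\ell^{m-1}=h^{(1+\alpha)\beta+\tau}.
\]
We get a cube if $h$ is a sufficiently large multiple of $n^{-1/\{(1+\alpha)\beta+\tau\}}$. Lemma~\ref{lem:cube} gives $\Rn\gtrsim h^{-\tau}/n\asymp\psi_n$. \qed

\section{Proof of Theorem~\ref{thm:all}}

\subsection{Part (a)}
Fix $S_0\in\Cc_\alpha(K,C)$ and a representation with $M$ components. We replace the components one at a time. If a replacement needed too many cells, the class would contain a cube that is too large for its minimax risk.

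\medskip
\emph{Constants.} Let $K_1$ be the largest of the constants in Lemma~\ref{lem:comp}. For a component $g:D\to J$ of layer $i$ and a cell $Q$, let $\mathcal A_Q$ be the set of functions $f:D\to J$ with $\|f\|_{\beta_i}\le K_1$ and $|f-g|\le K_1h_Q^{\beta_i}$ on $Q^*$. For cells of one level with disjoint sets $Q^*$ and functions $f_Q\in\mathcal A_Q$, put
\begin{equation}\label{eq:gomega}
g_\omega=g+\sum_Q\omega_Q\chi_Q(f_Q-g),\qquad\omega_Q\in[0,1].
\end{equation}
By convexity, $g_\omega$ maps $D$ into $J$. By the cutoff estimate, $\|g_\omega\|_{\beta_i}\le K_2$ for a constant $K_2\ge K_1$. Let $\Lambda=(4^\alpha+2/C)^{1/\alpha}$ if $\alpha>0$, and $\Lambda=1$ if $\alpha=0$. Set
\[
K'=\Lambda(K_2+1),\qquad N=\lfloor60n\,\Rn(\Cc_\alpha(K',C))\rfloor+1,\qquad N'=3^{\max_it_i}N .
\]
By Lemma~\ref{lem:cube}, $\Cc_\alpha(K',C)$ contains no $N$-cube.

Choose a constant $c_2\ge1$ such that every $N'$-tree has at most $c_2N\log n$ leaves. Define $\delta$, $\epsilon$ and a distance $H_\epsilon$ by
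\[
\delta^2=c_2N\log n/n,\qquad\epsilon^{1+\alpha}=M^2\delta^2,\qquad H_\epsilon(S,T)=\Ht(S+\epsilon,T+\epsilon).
\]
If $\epsilon>1$, the theorem holds because the loss is bounded. So let $\epsilon\le1$.

\medskip
\emph{Stability of the SVB condition.} We claim that
\begin{equation}\label{eq:stable}
T\in\Cc(K_2),\quad H_\epsilon(T,S_0)\le M\delta\quad\Longrightarrow\quad\Lambda(T+\epsilon)\in\Cc_\alpha(K',C).
\end{equation}
Membership in $\Cc(K')$ follows by shifting and scaling the outer function, and also the floor $c$ when $\Cc=\G^\vee$. If $\alpha=0$, then $C\ge\nu(A)$, so \eqref{eq:svb} holds for every function. Let $\alpha>0$. The set $\{T+\epsilon\le u\}$ is empty for $u<\epsilon$. Where $T+\epsilon\le u$ and $S_0>4u$, we have $(\sqrt{S_0+\epsilon}-\sqrt{T+\epsilon})^2\ge u$. For $u\ge\epsilon$, therefore,
\[
\mu(T+\epsilon\le u)\le C(4u)^\alpha+2\epsilon^{1+\alpha}/u\le(4^\alpha C+2)u^\alpha=C(\Lambda u)^\alpha .
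\]
This proves \eqref{eq:stable}.

\medskip
\emph{Replacing one component.} Suppose that $j<M$ components have been replaced by means of Lemma~\ref{lem:comp} with $N'$-trees. Suppose also that the resulting intensity $S\in\Cc(K_1)$ satisfies $H_\epsilon(S,S_0)\le j\delta$. Let $g:D\to J$ be a component that has not yet been replaced, in layer $i$ say, and let $Y(w)$ be its argument in $S$. For $f:D\to J$, let $S^f$ be the intensity obtained by substituting $f$ for $g$. The value $S^f(w)$ depends on $f$ only through $f(Y(w))$.

Call a cell $Q$ \emph{heavy} if some $f_Q\in\mathcal A_Q$ satisfies
\[
\frac12\int_{Y^{-1}(Q)}\big(\sqrt{S^{f_Q}+\epsilon}-\sqrt{S+\epsilon}\big)^2d\mu>\frac1n .
\]
By \eqref{eq:prop}, the left side is $O(h_Q^{\beta_i^*})$. So heavy cells have level $O(\log n)$.

Suppose that some level has at least $N'$ heavy cells. Choose $N$ of them with disjoint sets $Q^*$, and define $g_\omega$ by \eqref{eq:gomega}. The functions $S^{g_\omega}+\epsilon$ form an $N$-cube, with sets $E_Q=Y^{-1}(Q^*)$. On the reduced cube,
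\[
H_\epsilon(S^{g_\omega},S_0)\le\sqrt{N/n}+j\delta\le M\delta .
\]
Multiplication by $\Lambda\ge1$ preserves the cube property. By \eqref{eq:stable}, we obtain an $N$-cube in $\Cc_\alpha(K',C)$, a contradiction.

Hence the heavy cells whose ancestors are all heavy form an $N'$-tree. Let $\tilde g$ be given by Lemma~\ref{lem:comp} for this tree. No leaf $Q$ is heavy, and $\tilde g\in\mathcal A_Q$ for every leaf. Summing over the leaves gives $H_\epsilon^2(S^{\tilde g},S)\le\delta^2$. Thus $H_\epsilon(S^{\tilde g},S_0)\le(j+1)\delta$.

\medskip
\emph{Conclusion.} After $M$ steps, we have an $N'$-approximant $T$ with $H_\epsilon^2(T,S_0)\le\epsilon^{1+\alpha}$. Where $T\vee S_0\ge\epsilon$, we have $|\sqrt T-\sqrt{S_0}|\le3|\sqrt{T+\epsilon}-\sqrt{S_0+\epsilon}|$. Therefore
\[
\Ht^2(T,S_0)\le9H_\epsilon^2(T,S_0)+\epsilon\,\mu(S_0\le\epsilon)\le(9+C)\epsilon^{1+\alpha}\lesssim N\log n/n .
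\]
Lemma~\ref{lem:risk} gives part (a).

\subsection{Part (b)}
Let $S_0\in\G_\alpha(K,C)$. The proof of Theorem~\ref{thm:upper}(a) gives $N_i\lesssim n\phin$ for $i<q$. For the outer function, choose at least $3^{-t_q}N_q$ active cells of a common side $h$ with disjoint sets $Q^*$. Replace $g_q$ by $g_q+e\sum_Q\omega_Q\chi_Q$, where $e=h^{\beta_q}$. The resulting intensities are at least $S_0$, so they belong to $\G_\alpha(K',C)$ for a large constant $K'$.

Since $(\sqrt{S_0+e}-\sqrt{S_0})^2\ge e^2/\{4(S_0+e)\}$, condition \eqref{eq:active} shows that they form a cube when $\log n\ge8$. Lemma~\ref{lem:cube} gives $N_q\lesssim n\Rn(\G_\alpha(K',C))$, and Lemma~\ref{lem:active} completes the proof. \qed

\end{document}
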